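\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{Multiplicative irreducibility of small perturbations of arbitrary sets of polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}
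\subjclass[2020]{11P70, 11B30, 11D45}
\keywords{multiplicative decomposition, shifted powers, polynomial values, multiplicative energy}

\begin{document}

\begin{abstract}
Hajdu and S\'ark\"ozy conjectured that $o(X^{1/k})$ changes up to $X$ cannot turn the shifted $k$-th powers into a nontrivial product set. Yip proved this for $k\geq 3$, and Hu and Yip for $k=2$. We show that for $k\geq 3$, every infinite set $S$ of shifted $k$-th powers, however sparse or irregular, stays multiplicatively irreducible after $o(|S\cap[1,X]|)$ changes up to $X$. For $k=2$ this holds unless $|S\cap [1,X]|=O(\log X)$, and the threshold is optimal. Our results cover all polynomials with at least two distinct roots. They follow from a sharp lower bound on the number of changes, valid at every large scale.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the positive integers and $S(X)=|S\cap [1,X]|$ for the counting function of a set $S\subset \N$. A product set $AB=\{ab: a\in A, b\in B\}$ with $A,B\subset \N$ is \emph{nontrivial} if $|A|,|B|\geq 2$, and a subset of $\N$ is \emph{multiplicatively irreducible} if it is not a nontrivial product set. Background on decomposition problems can be found in the survey of Elsholtz \cite{E09}.

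Hajdu and S\'ark\"ozy \cite{HS18, HS18b} showed that the shifted $k$-th powers stay multiplicatively irreducible after finitely many changes. In analogy with a problem of Erd\H{o}s on the squares, they predicted in \cite{HS20} that far more changes can be allowed.

\begin{conj}[Hajdu and S\'ark\"ozy]\label{conj:HS}
Let $k\geq 2$ and $S=\{x^k+1: x\in \N\}$. Every $R\subset \N$ with $(R\triangle S)(X)=o(X^{1/k})$ is multiplicatively irreducible.
\end{conj}

They proved this with a bound that is smaller by a factor $\exp((\log 2+\epsilon)\log X/\log\log X)$. Yip \cite{Y26} established the conjecture for $k\geq 3$, with any nonzero shift in place of $1$. Hu and Yip \cite{HY26} recently settled the case $k=2$, as well as the problem of Erd\H{o}s, and extended the result to general polynomials.

Throughout the paper, $f\in \Z[x]$ is a polynomial of degree $k$ with positive leading coefficient and at least two distinct complex roots, and
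$$V_f=f(\Z)\cap \N.$$
The condition on the roots cannot be dropped, as the squares show. By \cite[Theorem 1.6]{HY26}, every finite union $R$ of nontrivial product sets satisfies
\begin{equation}\label{eq:HY}
(R\setminus V_f)(X)=o(X^{1/k})\quad \Longrightarrow\quad R(X)=o(X^{1/k}).
\end{equation}
Hu and Yip remark that their proof also gives the irreducibility of $o(S(X))$ perturbations of a set $S\subset V_f$, provided that $S(X)$ is asymptotic to a regularly varying function of positive index. (They also treat unions of shifts and polynomials in several variables, which we do not consider.)

These results on perturbations concern sets of polynomial growth. Our first theorem removes the growth and regularity assumptions as far as this is possible. We say that $f$ is of \emph{Pell type} if it is a constant multiple of a power of a quadratic polynomial. Thus $x^k+n$, with $n\neq 0$, is of Pell type only for $k=2$.

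\begin{thm}\label{thm:main}
Let $S$ be any infinite subset of $V_f$, and let $R\subset \N$ satisfy $(R\triangle S)(X)=o(S(X))$. Then $R$ is multiplicatively irreducible, and is not even a finite union of nontrivial product sets, unless $f$ is of Pell type and $S(X)=O(\log X)$. In no case is $R$ a finite union of product sets $AB$ with $|A|,|B|\geq 3$.
\end{thm}

The exception is necessary: for every $f$ of Pell type, $V_f$ contains a nontrivial product set $S$ with $S(X)\asymp \log X$; see Remark~\ref{rem:pell}. For finitely many changes to a set of shifted squares, the logarithmic threshold and its connection with Pell equations go back to \cite{HS18}.

Theorem~\ref{thm:main} comes from an estimate that holds at each large scale separately. Given $R=A_1B_1\cup\dots\cup A_JB_J$, we call the sets $A_j$ and $B_j$ the \emph{factors} of $R$. If all factors have at least $\ell$ elements, let $\rho_\ell$ be the maximum of $u_\ell/u_1$ over all factors $\{u_1<u_2<\cdots\}$.

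\begin{thm}\label{thm:sharp}
Let $S$ be any infinite subset of $V_f$, and let $R$ be a finite union of nontrivial product sets. The following hold as $X\to\infty$.
\begin{enumerate}
\item If $f$ is not of Pell type, then $(R\triangle S)(\rho_2X)\geq (1-o(1))S(X)$.
\item If $f$ is of Pell type, then $(R\triangle S)(\rho_2X)\geq (1-\epsilon)S(X)-O_{f,R,\epsilon}(\log X)$ for each $\epsilon>0$.
\item If $f$ is of Pell type and all factors of $R$ have at least three elements, then $(R\triangle S)(\rho_3X)\geq (\frac12-o(1))S(X)$.
\end{enumerate}
\end{thm}

The first bound is attained for every $S=\{s_1<s_2<\cdots\}$. Indeed, if $\rho\geq s_2/s_1$ is an integer and $R=\{1,\rho\}S$, then $\rho_2=\rho$ and $(R\triangle S)(\rho X)\leq S(X)$. The term $\log X$ in (2) and the constant $\frac12$ in (3) are also optimal, by Remark~\ref{rem:pell}.

For the full set $S=\{x^k+n:x\in \N\}\cap \N$, where $k\geq 2$ and $n\neq 0$, Theorem~\ref{thm:sharp} gives
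$$
\liminf_{X\to\infty}\frac{(R\triangle S)(X)}{X^{1/k}}\geq \rho_2^{-1/k}.
$$
Hence the hypothesis of Conjecture~\ref{conj:HS} is only needed along some sequence $X\to\infty$, and the examples $\{1,\rho\}S$ from \cite{Y26} are extremal for large $\rho$. Taking $S=R\cap V_f$ instead recovers \eqref{eq:HY}. Theorem~\ref{thm:sharp} is a multiplicative counterpart of the sharp additive bound in \cite[Theorem 1.1]{HY26}.

The main ingredient is the following inequality, which is uniform in the two factors and in the scale.

\begin{thm}\label{thm:uniform}
Let $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$ be finite or infinite nonempty subsets of $\N$. For all $m\in \N$ and $X\geq 1$,
$$
\big|\{a_ib_j: i,j\geq m\}\cap V_f\cap [1,X]\big|\ll_f m^{-1/26}\,(AB)(X).
$$
If $A$ and $B$ are finite, then also $|AB\cap V_f|\ll_f \min\{|A|,|B|\}^{-1/26}\,|AB|$.
\end{thm}

We have not tried to optimize the exponent. The closest earlier result is the inverse theorem of Hu and Yip \cite[Theorem 1.2]{HY26}. In multiplicative notation, it applies to a set $T\subset AB$ in which every quotient other than $1$ occurs far fewer than $|T|^{1/2}$ times. For sparse sets of polynomial values this condition can fail. A second difficulty is that $AB\cap [1,X]$ is not itself a product set. To deal with both, we describe the frequent quotients of the values $f(x)$ with $N\leq x\leq N^{1.01}$. From this description we deduce that \emph{every} finite $T\subset V_f$ has multiplicative energy $O_f(|T|^2)$. As in \cite{HS20, HY26, Y26}, we also exclude certain complete bipartite graphs and apply the following classical bound \cite{KST54}.

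\begin{lem}[K\H{o}v\'ari--S\'os--Tur\'an theorem]\label{lem:KST}
Consider a bipartite graph with finite vertex classes $A$ and $B$, in which any $h$ distinct vertices of $A$ have at most $g$ common neighbors. It has at most $g^{1/h}|A||B|^{1-1/h}+(h-1)|B|$ edges.
\end{lem}

\section{Forbidden local configurations}\label{sec:local}

Implied constants depend only on $f$ unless we say otherwise. We begin by normalizing $f$. If $f=c_kx^k+c_{k-1}x^{k-1}+\cdots+c_0$ and $c=k^kc_k^{k-1}$, then
\begin{equation}\label{eq:change}
cf(x)=F(kc_kx+c_{k-1})
\end{equation}
for a monic $F\in \Z[x]$ with no term of degree $k-1$. We have $cV_f\subset V_F$, and $F$ is of Pell type if and only if $f$ is. Multiplying $S$, $R$, $X$ and one factor of each product set by $c$, we see that it suffices to prove our theorems for $F$. So we assume from now on that
\begin{equation}\label{eq:normal}
f(x)=x^k+c_{k-2}x^{k-2}+\cdots+c_0\neq x^k.
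\end{equation}
Such an $f$ is of Pell type precisely when $k$ is even and $f=(x^2+n)^{k/2}$ for an integer $n\neq 0$.

Near infinity, $f(x)^{1/k}$ is given by a convergent Laurent series
\begin{equation}\label{eq:root}
f(x)^{1/k}=x+\beta/x+O(x^{-2}).
\end{equation}
Its inverse is a convergent series $\psi(u)=u+\sum_{j\geq 1}\gamma_ju^{-j}$, and $f(\psi(u))=u^k$. Infinitely many $\gamma_j$ are nonzero. Otherwise $f(\psi(u))=u^k$ would be an identity of Laurent polynomials, so $\psi$ would have no pole at $0$, giving $\psi(u)=u$ and $f=x^k$.

Fix $x_0$ sufficiently large in terms of $f$. In particular, on $[x_0,\infty)$ the function $f$ is positive and increasing, and $x=\psi(f(x)^{1/k})$. Put $\eta=1/100$ and
$$
W=\{f(x): x\in \N,\ x\geq x_0\},\qquad W_N=\{f(x): x\in \N,\ N\leq x\leq N^{1+\eta}\}\quad (N\geq x_0).
$$
Apart from finitely many elements, $V_f$ equals $W$ when $k$ is odd. When $k$ is even, it is the union of $W$, the corresponding set for $f(-x)$, and a finite set. In that case $f(-x)$ also satisfies \eqref{eq:normal}, so everything proved for $W$ applies to both parts.

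We first study a fixed quotient. The next lemma is in the spirit of Bilu's classification \cite{B99} of quadratic factors of $f(x)-g(y)$, but our case has a short direct proof.

\begin{lem}\label{lem:components}
Suppose that $f$ is not of Pell type, and let $\lambda\neq 1$ be positive. Let $G\in \CC[x,y]$ be an irreducible factor of $f(y)-\lambda f(x)$ whose set of real zeros is unbounded. Then $\deg G\geq 3$, and the curve $G=0$ has $\deg G$ distinct points at infinity.
\end{lem}
\begin{proof}
The polynomial $G$ and its complex conjugate have infinitely many common zeros, so after scaling we may assume that $G$ is real. Write $f(y)-\lambda f(x)=GK$ with $d=\deg G$, and use subscripts for homogeneous parts. The form $G_dK_{k-d}=y^k-\lambda x^k$ is squarefree. This gives the assertion on points at infinity, and shows that $G_d$ and $K_{k-d}$ are coprime. By \eqref{eq:normal}, $G_dK_{k-d-1}+G_{d-1}K_{k-d}=0$, so $G_d$ divides $G_{d-1}$ and therefore $G_{d-1}=0$.

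Since the real zeros of $G$ are unbounded, $G_d$ has a real linear factor. The only possible such factors are $y\pm\theta x$, where $\theta=\lambda^{1/k}\neq 1$. If $d=1$, then $f(\pm\theta x)=\theta^kf(x)$ for one choice of sign, which forces $f=x^k$. If $d=2$, then both linear factors of $G_2$ are real, so we may take $G=y^2-\theta^2x^2-e$ with $e$ constant. For each $y$ there is a complex $x$ with $G(x,y)=G(x,-y)=0$, whence $f(y)=f(-y)$. Thus $f(x)=h(x^2)$ for a polynomial $h$ satisfying $h(\theta^2z+e)=\lambda h(z)$. The map $z\mapsto \theta^2z+e$ preserves the set of roots of $h$, and its only finite orbit is its fixed point. So $h$ has a single root and $f$ is of Pell type, a contradiction.
\end{proof}

Recall Siegel's theorem \cite{S29}: an absolutely irreducible affine curve over a number field has only finitely many integral points if it has positive genus or at least three points at infinity.

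\begin{cor}\label{cor:fixed}
Let $1,\lambda,\mu$ be distinct positive rationals.
\begin{enumerate}
\item If $f$ is not of Pell type, then only finitely many $t\in V_f$ satisfy $\lambda t\in V_f$.
\item If $f$ is of Pell type, then there are $O_{f,\lambda}(\log X)$ such $t\leq X$, for $X\geq 2$. Moreover, only finitely many $t$ satisfy $t,\lambda t,\mu t\in V_f$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:components} and Siegel's theorem. In (2), taking $(k/2)$-th roots and discarding finitely many $t$, we may assume that $f=x^2+n$. If $t=x^2+n$ and $\lambda t=y^2+n$, then $y^2-\lambda x^2=n(\lambda-1)\neq 0$. By the classical theory of Pell equations, there are $O_{n,\lambda}(\log X)$ solutions with $t\leq X$. If also $\mu t=z^2+n$, then $(xyz)^2=(t-n)(\lambda t-n)(\mu t-n)$. The cubic has distinct roots, so Siegel's theorem applies.
\end{proof}

Next we need bounds that are uniform in the quotient. For a finite set $T\subset \N$ and $\lambda>0$, let
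$$r_T(\lambda)=|\{t\in T:\lambda t\in T\}|,$$
so that $r_T(\lambda)=r_T(1/\lambda)$. The following proof is a small instance of the determinant method of Bombieri and Pila \cite{BP89}.

\begin{lem}\label{lem:window}
If $f$ is not of Pell type and $N\geq x_0$, then $r_{W_N}(\lambda)\leq 2k$ for all $\lambda\neq 1$.
\end{lem}
\begin{proof}
We may assume that $\theta=\lambda^{1/k}<1$. Consider the integer solutions of $f(y)=\lambda f(x)$ with $x,y\in [N,N^{1+\eta}]$; if there are any, then $\theta\gg N^{-\eta}$. For each solution put $z=y-\theta x$. By \eqref{eq:root},
$$z=\beta(\theta/x-1/y)+O(N^{-2})\ll N^{-1}.$$
Since $x/y=1/\theta-z/(\theta y)$, it follows that $xz=\beta(\theta-1/\theta)+O(N^{\eta-1})$.

Take four solutions and form the determinant with rows $(x^2,xy,y^2,1)$. Column operations that preserve the determinant turn the rows into
$$\big(x^2,\ xz-\beta(\theta-1/\theta),\ z^2,\ 1\big).$$
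The determinant is therefore $O(N^{2+2\eta}\cdot N^{\eta-1}\cdot N^{-2})=O(N^{3\eta-1})$. It is an integer, so it vanishes. Hence all the solutions are zeros of one nonzero polynomial of degree at most $2$.

The solutions also lie on the unbounded real analytic arc $u\mapsto(\psi(u/\theta),\psi(u))$, $u\geq f(x_0)^{1/k}$. Some irreducible factor $G$ of $f(y)-\lambda f(x)$ vanishes on the whole arc, and $3\leq \deg G\leq k$ by Lemma~\ref{lem:components}. B\'ezout's theorem now leaves at most $2k$ solutions.
\end{proof}

For shifted squares, Lemma~\ref{lem:window} is false. As a substitute, we show that frequent quotients have small height, and we exclude configurations involving two quotients of small height by a version of Runge's method. We write $H$ for the absolute multiplicative height, so $H(r/s)=\max\{r,s\}$ for coprime $r,s\in \N$.

\begin{lem}\label{lem:quadratic}
Let $f=x^2+n$ with $n\neq 0$, let $N\geq x_0$, and let $\lambda,\mu\neq 1$ be positive rationals, not necessarily distinct.
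\begin{enumerate}
\item If $r_{W_N}(\lambda)\geq 3$, then $H(\lambda)\leq N^{4\eta}$.
\item If $H(\lambda),H(\mu)\leq N^{24\eta}$, then there is no $t$ with $t,\lambda t,\mu t,\lambda\mu t\in W_N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $\lambda=r/s<1$ in lowest terms. There are three distinct integer points $(x_i,y_i)\in [N,N^{1+\eta}]^2$ with
\begin{equation}\label{eq:pell}
sy_i^2-rx_i^2=-n(s-r).
\end{equation}
The right-hand side is nonzero, so no two of the points are proportional. Also, \eqref{eq:pell} gives $|y_i-\sqrt{\lambda}\,x_i|\leq |n|(1-\lambda)/N$, and hence
$$0<|x_iy_j-x_jy_i|\leq 2|n|(1-\lambda)N^{\eta}\qquad (i\neq j).$$
Let $M$ be the matrix with rows $(x_i^2,x_iy_i,y_i^2)$, so that $|\det M|=\prod_{i<j}|x_iy_j-x_jy_i|$. By \eqref{eq:pell} and $\gcd(s,s-r)=1$, its first and third columns are congruent modulo $s-r$. Thus $s-r$ divides the nonzero integer $\det M$, and
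$$
s=\frac{s-r}{1-\lambda}\leq \frac{|\det M|}{1-\lambda}\leq 8|n|^3N^{3\eta}\leq N^{4\eta}.
$$

(2) Suppose that such a $t$ exists. Replacing $(t,\lambda)$ by $(\lambda t,1/\lambda)$ if necessary, and doing the same with $\mu$, we may assume that $\lambda,\mu<1$. Write $t,\lambda t,\mu t,\lambda\mu t$ as $f(x_1),f(x_2),f(x_3),f(x_4)$ with $x_i\in [N,N^{1+\eta}]$. Then
$$(x_1x_4)^2-(x_2x_3)^2=\kappa t,\qquad \text{where } \kappa=-n(1-\lambda)(1-\mu),\quad 0<|\kappa|\leq |n|.$$
So $D=x_1x_4-x_2x_3$ is a nonzero integer with $|D|\leq |n|t/(x_1x_4)\ll N^{\eta}$, and $D^2+\kappa t=2Dx_1x_4$. Squaring, we find that $t$ is a root of
$$
Q(z)=(D^2+\kappa z)^2-4D^2(z-n)(\lambda\mu z-n).
$$
This polynomial is nonzero, because the first term has a double root and the second has two distinct roots. Let $s,s'$ be the denominators of $\lambda,\mu$. Then $(ss')^2Q$ has integer coefficients of size $O(N^{96\eta}D^4)=O(N)$. The positive integer $t$ divides its lowest nonzero coefficient, so $t\ll N$. This contradicts $t\geq N^2+n$.
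\end{proof}

The \emph{multiplicative energy} of finite sets $T,U\subset \N$ is
$$
E(T,U)=|\{(t,t',u,u')\in T^2\times U^2: tu=t'u'\}|=\sum_{\lambda}r_T(\lambda)r_U(\lambda),
$$
and we put $E(T)=E(T,T)$. We use the standard inequalities
\begin{equation}\label{eq:energy}
\frac{|T|^2|U|^2}{|TU|}\leq E(T,U)\leq E(T)^{1/2}E(U)^{1/2},\qquad E(T\cup U)^{1/4}\leq E(T)^{1/4}+E(U)^{1/4},
\end{equation}
which come from the Cauchy--Schwarz inequality and the triangle inequality in $L^4$.

Call $\lambda$ \emph{popular in $T$} if $\lambda\neq 1$ and $r_T(\lambda)>2k$. Let $\Gamma_T$ be the graph on $T$ in which $t$ and $t'$ are adjacent when $t/t'$ is popular in $T$. A \emph{ball} in $\Gamma_T$ is the set of vertices at distance at most $3$ from a given vertex.

\begin{cor}\label{cor:window}
Let $N\geq x_0$ and $T\subset W_N$. Then $E(T)\leq (4k+2)|T|^2$. Moreover, if $T'$ is a ball in $\Gamma_T$, then $\Gamma_{T'}$ has no edges.
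\end{cor}
\begin{proof}
If $f$ is not of Pell type, then no quotient is popular by Lemma~\ref{lem:window}, and both assertions follow. Otherwise, since $t\mapsto t^{k/2}$ is an injective homomorphism of the positive reals, we may assume that $T$ lies in the set $W_N$ for $x^2+n$. By Lemma~\ref{lem:quadratic}(1), popular quotients then have height at most $N^{4\eta}$.

The energy $E(T)$ counts the triples $(t,\lambda,\mu)$ with $t,\lambda t,\mu t,\lambda\mu t\in T$. By Lemma~\ref{lem:quadratic}(2), $\lambda$ and $\mu$ are never both popular. The number of triples in which $\lambda$ is not popular is at most $r_T(1)^2+2k\sum_\lambda r_T(\lambda)=(2k+1)|T|^2$, and the same holds for $\mu$. This proves the first assertion.

Any two elements of $T'$ are at distance at most $6$ in $\Gamma_T$, so their quotient has height at most $N^{24\eta}$. Lemma~\ref{lem:quadratic}(2) now gives $r_{T'}(\lambda)\leq 1$ for all $\lambda\neq 1$.
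\end{proof}

The sets $W_N$ are long enough for the energy bound to extend to all of $V_f$. The proof is an elementary form of the Littlewood--Paley argument familiar from the theory of $\Lambda(p)$ sets \cite{R60}. For the special set $\{f(1),\dots,f(N)\}$, an asymptotic formula for the energy is due to Klurman, Shkredov and Xu \cite{KSX23}.

\begin{prop}\label{prop:energy}
Every finite set $T\subset V_f$ satisfies $E(T)\ll |T|^2$.
\end{prop}
\begin{proof}
By \eqref{eq:energy}, we are free to split $T$ into $O(1)$ pieces, so we may assume that $T\subset W$. For $j\geq 0$, put $N_j=x_0^{(1+\eta)^j}$ and let $T_j$ consist of the elements $f(x)\in T$ with $N_j\leq x<N_{j+1}$. Splitting again, we may assume that all $j$ with $T_j\neq \emptyset$ are congruent modulo $201$. Since $(1+\eta)^{200}\geq 3$, we then have $t>t'^2$ whenever $t\in T_j$, $t'\in T_{j'}$ and $j>j'$.

Consider a solution of $t_1t_2=t_3t_4$ in $T$, and let $T_j$ contain its largest entry. The other side of the equation must also have an entry in $T_j$, since otherwise it would be too small. Therefore, by \eqref{eq:energy} and Corollary~\ref{cor:window},
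\[
E(T)\leq 4\sum_jE(T_j,T)\leq 4E(T)^{1/2}\sum_jE(T_j)^{1/2}\ll E(T)^{1/2}|T|.\qedhere
\]
\end{proof}

It remains to exclude complete bipartite graphs. We use Schmidt's quantitative Subspace Theorem \cite{S89} in dimension $4$, in the form given in \cite[Section 2]{E10}. Here $\|\cdot\|$ is the maximum norm.

\begin{lem}[Schmidt]\label{lem:subspace}
Let $0<\delta\leq 1$. Let $L_1,\dots,L_4$ be linearly independent linear forms in four variables whose coefficients are algebraic numbers of degree at most $d$ and height at most $H_0$. Then the points $\x\in \Z^4$ with
$$
|L_1(\x)\cdots L_4(\x)|\leq |\det(L_1,\dots,L_4)|\,\|\x\|^{-\delta},\qquad \|\x\|\geq \max\{2H_0,4^{8/\delta}\}
$$
lie in a union of proper linear subspaces of $\Q^4$, whose number is bounded in terms of $d$ and $\delta$ only.
\end{lem}

For shifted $k$-th powers with $k\geq 3$, the next proposition follows from \cite[Proposition 4.1]{Y25b}. Applying the Subspace Theorem to expansions at infinity is an approach to integral points due to Corvaja and Zannier \cite{CZ02}.

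\begin{prop}\label{prop:K4}
For any positive integers $a_1<a_2<a_3<a_4$, there are $O(1)$ integers $b\geq a_4$ such that $a_ib\in W$ for all $1\leq i\leq 4$.
\end{prop}
\begin{proof}
Put $\alpha_i=a_i^{1/k}\geq 1$ and $u=b^{1/k}\geq \alpha_4$. After discarding $O(1)$ values of $b$, we may assume that $u$ is large in terms of $f$. Each $b$ gives a different integer point
$$\x=\x(u)=(\psi(\alpha_1u),\dots,\psi(\alpha_4u)),\qquad \alpha_4u/2\leq \|\x\|\leq 2\alpha_4u\leq 2u^2.$$
Let $L_i=X_i-(\alpha_i/\alpha_4)X_4$ for $i\leq 3$, and $L_4=X_4$. These forms have determinant $1$, and their coefficients have degree at most $k$ and height at most $\alpha_4$. Since $\psi(v)=v+O(1/v)$, we have $L_i(\x)\ll 1/u$ for $i\leq 3$. Thus $|L_1(\x)\cdots L_4(\x)|\ll 1/u$. As $u$ is large, the hypotheses of Lemma~\ref{lem:subspace} hold with $\delta=1/3$ and $H_0=\alpha_4$. So our points lie in $O(1)$ hyperplanes.

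Fix one such hyperplane $\sum_i e_iX_i=0$. The coefficient of $u^{-j}$ in $\sum_ie_i\psi(\alpha_iu)$ is $\gamma_j\sum_ie_i\alpha_i^{-j}$. The last sum is nonzero for all large $j$, because one term dominates, and infinitely many $\gamma_j$ are nonzero. Hence the analytic arc $u\mapsto\x(u)$ is not contained in the hyperplane. The arc lies on the algebraic set
$$a_4f(X_i)=a_if(X_4)\qquad (i=1,2,3),$$
which has dimension $1$ since its projection to the last coordinate has finite fibers. Being analytic, the arc lies on a single irreducible component, of degree at most $k^3$. By B\'ezout's theorem, the hyperplane contains at most $k^3$ of our points.
\end{proof}

\begin{cor}\label{cor:edges}
For finite nonempty sets $A,B\subset \N$, the number of pairs $(a,b)\in A\times B$ with $ab\in V_f$ is $O(|A||B|^{3/4}+|A|^{3/4}|B|)$.
\end{cor}
\begin{proof}
A fixed finite set of products accounts for $O(1)$ pairs, so it suffices to count pairs with $ab\in W$. Join $a\in A$ to $b\in B$ if $a\leq b$ and $ab\in W$. By Proposition~\ref{prop:K4} and Lemma~\ref{lem:KST} with $h=4$, this graph has $O(|A||B|^{3/4}+|B|)$ edges. The pairs with $b\leq a$ are treated symmetrically.
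\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Following \cite[Section 2]{HY26}, we encode a set $T\subset AB$ as a graph. Choose one factorization $t=a(t)b(t)$ with $a(t)\in A$ and $b(t)\in B$ for each $t\in T$. The \emph{graph of $T$} is the bipartite graph on disjoint copies of $A$ and $B$ with the $|T|$ edges $(a(t),b(t))$. The first step bounds $|T|$ in terms of the degrees. It uses a double count of the kind employed by Katz and Tao \cite{KT99}.

\begin{prop}\label{prop:key}
Let $A,B\subset \N$, $X\geq 1$ and $P=AB\cap[1,X]$, and let $T\subset P\cap V_f$. Suppose that in the graph of $T$, the degrees are at most $D_1$ in $A$ and at most $D_2$ in $B$. Then
$$|T|^4\ll D_1D_2|P|^3.$$
\end{prop}
\begin{proof}
The bound is trivial if $|T|=O(1)$, so we assume that $|T|$, and hence $X$, is large. We may replace $T$ by any subset of size $\gg |T|$. It therefore suffices to treat the following two cases.

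\medskip
\emph{Case 1: $T\subset [1,X^{199/200}]$.} Passing to a subset, we may assume that all $a(t)$ lie in one of the intervals $[X^{j/200},X^{(j+1)/200}]$ with $0\leq j<200$. Then $a(t)b(t')\leq X^{1/200}t'\leq X$, so
$$a(t)b(t')\in P\qquad\text{for all } t,t'\in T.$$
By Proposition~\ref{prop:energy}, $E(T)\leq C|T|^2$ with $C=C(f)$. Let $\Omega$ be the set of $(t,t')\in T^2$ whose product $tt'$ arises from at most $2C$ pairs in $T^2$. Then $|\Omega|\geq |T|^2/2$. By the Cauchy--Schwarz inequality, there are at least $|\Omega|^2/|P|$ choices of $(t,t'),(s,s')\in \Omega$ with
$$a(t)b(t')=a(s)b(s').$$
To each choice, assign the elements $p=a(s)b(t)$ and $p'=a(t')b(s')$ of $P$. They satisfy $pp'=tt'$, so a given $(p,p')$ leaves at most $2C$ possibilities for $(t,t')$. Each of these determines $a(s)$ and $b(s')$, and so leaves at most $D_1D_2$ possibilities for $(s,s')$. Hence $|\Omega|^2/|P|\leq 2CD_1D_2|P|^2$, as required.

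\medskip
\emph{Case 2: $T\subset W\cap (X^{199/200},X]$.} Here $T\subset W_N$ with $N=\frac12X^{199/(200k)}$, since $\frac{199}{200}(1+\eta)>1$. The numbers $p,p'$ of Case 1 could now exceed $X$, so we use quotients in place of products.

We may assume that each ball in $\Gamma_T$ has at most $|T|/4$ elements. Indeed, if some ball is larger, we replace $T$ by that ball. By Corollary~\ref{cor:window}, all balls in the new graph are single vertices.

Let $\Omega$ be the set of $(t,t')\in T^2$ such that $a(t)\leq a(t')$ and the distance from $t$ to $t'$ in $\Gamma_T$ exceeds $3$ (it may be infinite). Then $|\Omega|\geq |T|^2/2-|T|^2/4=|T|^2/4$. Since $a(t)b(t')\leq t'\leq X$, the rule $(t,t')\mapsto a(t)b(t')$ maps $\Omega$ to $P$. List each fiber of this map as
$$(t_1,t_1'),\dots,(t_h,t_h'),\qquad\text{with } a(t_1)\leq \dots\leq a(t_h).$$
Call a pair of indices $i\leq j$ \emph{bad} if $t_j$ and $t_i'$ are equal or adjacent in $\Gamma_T$, and \emph{good} otherwise.

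\begin{claim}\label{claim:good}
A fiber with $h$ elements has at least $h^2/4$ good pairs.
\end{claim}
\begin{poc}
By the definition of $\Omega$, every pair $(i,i)$ is good. Suppose that $i<j<l$ and that $(i,j)$, $(i,l)$ and $(j,l)$ are all bad. Then consecutive terms of the sequence $t_j,t_i',t_l,t_j'$ are equal or adjacent, contradicting $(t_j,t_j')\in \Omega$. So the bad pairs form a triangle-free graph on $h$ vertices, which has at most $h^2/4$ edges by Mantel's theorem. The number of good pairs is at least $h(h+1)/2-h^2/4\geq h^2/4$.
\end{poc}

By Claim~\ref{claim:good} and the Cauchy--Schwarz inequality, the fibers have at least $|\Omega|^2/(4|P|)$ good pairs in total. For a good pair $(i,j)$, put
$$
\lambda=\frac{a(t_i)}{a(t_j)}=\frac{b(t_j')}{b(t_i')}\leq 1,\qquad p=a(t_i)b(t_j)=\lambda t_j,\qquad p'=a(t_i')b(t_j')=\lambda t_i'.
$$
Both $p$ and $p'$ lie in $P$, because $\lambda\leq 1$. The quotient $p/p'=t_j/t_i'$ is neither $1$ nor popular in $T$, so a given $(p,p')$ leaves at most $2k$ possibilities for $(t_j,t_i')$. Each of these determines $a(t_i)$ and $b(t_j')$, and so leaves at most $D_1D_2$ possibilities for $(t_i,t_j')$. The four numbers $t_i,t_i',t_j,t_j'$ determine the fiber and the pair of indices. Hence $|\Omega|^2/(4|P|)\leq 2kD_1D_2|P|^2$, which completes the proof.
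\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $P=AB\cap [1,X]$, let $T$ be the set counted in the first assertion, and assume that $q=|T|\geq 1$. Form the graph of $T$ using factorizations $a_ib_j$ with $i,j\geq m$, and let $\Delta$ be its maximum degree.

\begin{claim}\label{claim:degree}
We have $q^{13}\ll \Delta|P|^{12}$.
\end{claim}
\begin{poc}
For powers of two $1\leq D_1,D_2\leq \Delta$, let $q(D_1,D_2)$ be the number of $t\in T$ such that $a(t)$ has degree in $[D_1,2D_1)$ and $b(t)$ has degree in $[D_2,2D_2)$. By symmetry, we may assume that the classes with $D_2\leq D_1$ contain at least half of $T$. The edges of such a class use at most $q/D_1$ vertices of $A$ and at most $q/D_2$ vertices of $B$. Proposition~\ref{prop:key} and Corollary~\ref{cor:edges} give
$$
q(D_1,D_2)\ll \min\Big\{\big(D_1D_2|P|^3\big)^{1/4},\ (q/D_1)^{3/4}(q/D_2)\Big\}.
$$
For $y,z>0$, the sum of $\min\{(yD)^{1/4},z/D\}$ over all powers of two $D$ is $O((yz)^{1/5})$, as it is bounded by two geometric series. Summing first over $D_2$ and then over $D_1$, we obtain
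$$
q\ll \sum_{D_1\leq \Delta}\big(|P|^3q^{7/4}D_1^{1/4}\big)^{1/5}\ll \big(|P|^3q^{7/4}\Delta^{1/4}\big)^{1/5}.
$$
Raising this to the power $20$ proves the claim.
\end{poc}

By symmetry, assume that some $a\in A$ has degree $\Delta$. Let $U\subset B$ be its neighborhood, and put $A_0=\{a_1,\dots,a_m\}$. Since $a\geq a_m$, we have $A_0U\subset P$. Also $E(A_0)\leq m^3$, and $E(U)=E(aU)\ll \Delta^2$ by Proposition~\ref{prop:energy}. Thus \eqref{eq:energy} gives
$$
|P|\geq |A_0U|\geq \frac{m^2\Delta^2}{E(A_0)^{1/2}E(U)^{1/2}}\gg m^{1/2}\Delta.
$$
Together with Claim~\ref{claim:degree}, this yields $q^{13}\ll m^{-1/2}|P|^{13}$, which is the first assertion.

For the second assertion, run the same argument with $X=\max AB$, $T=AB\cap V_f$ and $m=\min\{|A|,|B|\}$. The condition $i,j\geq m$ was used only to ensure that $A_0U\subset P$, and this is now automatic.
\end{proof}

Theorem~\ref{thm:uniform} lets us concentrate on products in which one factor is bounded. We move each such product out of $V_f$ by changing that factor, as in the additive argument of \cite[Theorem 3.1]{HY26}.

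\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $R=A_1B_1\cup\dots\cup A_JB_J$. Let $\ell=2$ in parts (1) and (2), let $\ell=3$ in part (3), and put $\rho=\rho_\ell$. Fix $0<\epsilon<1$. In this proof, implied constants may also depend on $\epsilon$ and on the factors of $R$.

For $m\geq \ell$, call an element of $R$ \emph{early} if for some $j$ it has a factorization in $A_jB_j$ that uses one of the $m$ smallest elements of $A_j$ or one of the $m$ smallest elements of $B_j$. (If a factor has fewer than $m$ elements, all of them count.) By Theorem~\ref{thm:uniform}, we can fix $m$ such that for every $X$, all but at most $\epsilon R(X)$ elements of $R\cap V_f\cap [1,X]$ are early.

Let $\Lambda$ be the finite set of quotients $u_i/u_j$ with $i,j\leq m$, taken over all factors $\{u_1<u_2<\cdots\}$ of $R$. Then $1\in \Lambda$, and $\Lambda$ is closed under inversion. Let $Z$ be the set of $t\in V_f$ for which $(\Lambda\Lambda)t$ contains at least $\ell$ elements of $V_f$. By Corollary~\ref{cor:fixed},
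\begin{equation}\label{eq:Z}
Z(X)=O(1)\ \text{ in parts (1) and (3)},\qquad Z(X)=O(\log X)\ \text{ in part (2)}.
\end{equation}
Let $T$ be the set of early elements of $(R\cap S\cap [1,X])\setminus Z$, so that
$$(R\cap S)(X)\leq |T|+\epsilon R(X)+Z(X).$$

Take $t\in T$ and write $t=u_hv$, where $h\leq m$, the set $\{u_1<u_2<\cdots\}$ is one factor of some $A_jB_j$, and $v$ lies in the other. The $\ell$ numbers $u_1v,\dots,u_\ell v$ belong to $R\cap \Lambda t$ and are at most $\rho X$. Since $t\notin Z$, one of them lies outside $V_f$; call it $\phi(t)$. If $\phi(t')=\phi(t)$, then $t'\in (\Lambda\Lambda)t$. Using $t\notin Z$ again, we see that $\phi$ takes each value at most $\ell-1$ times. Therefore $|T|\leq (\ell-1)(R\setminus S)(\rho X)$.

Since $S(X)=(S\setminus R)(X)+(R\cap S)(X)$ and $R(X)\leq S(X)+(R\setminus S)(\rho X)$, we conclude that
\begin{equation}\label{eq:final}
(1-\epsilon)S(X)\leq (\ell-1+\epsilon)\,(R\triangle S)(\rho X)+Z(X).
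\end{equation}
As $\epsilon$ is arbitrary and $S(X)\to\infty$, all three parts follow from \eqref{eq:Z} and \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $R$ is a finite union of nontrivial product sets. Put $\omega(X)=1$ if $f$ is not of Pell type or if all factors have at least three elements, and put $\omega(X)=\log X$ otherwise. By Theorem~\ref{thm:sharp} and the hypothesis $(R\triangle S)(X)=o(S(X))$, there are constants $\rho>1$ and $C>0$ such that
$$
S(X)\leq \frac{S(\rho X)}{2\rho}+C\omega(X)
$$
for all large $X$. Iterating $j$ times and using $S(\rho^jX)\leq \rho^jX$, we get
$$
S(X)\leq 2^{-j}X+C\sum_{i=0}^{j-1}(2\rho)^{-i}\omega(\rho^iX).
$$
Letting $j\to\infty$ gives $S(X)=O_{\rho,C}(\omega(X))$. Since $S$ is infinite, $\omega(X)=1$ is impossible. So $f$ is of Pell type, some factor has exactly two elements, and $S(X)=O_{\rho,C}(\log X)$.
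\end{proof}

\begin{rem}\label{rem:pell}
We finish with the examples announced in the introduction. Let $f$ be any polynomial of Pell type, not necessarily normalized. By \eqref{eq:change}, $cf(x)=((dx+e)^2+n)^{k/2}$ with integers $c,d\geq 1$, $e$ and $n\neq 0$.

Fix a large $w_0\equiv e\pmod d$ and put $s=w_0^2+n$. The equation $y^2=s(z^2+n)$ has only $O_{s,n}(\log Y)$ solutions with $1\leq z\leq Y$. So we can choose a large $z_0\equiv e \pmod d$ such that $rs$ is not a square, where $r=z_0^2+n$. Take $u,v\in \N$ with $u^2-rsv^2=1$, $u\equiv 1\pmod d$ and $v\equiv 0\pmod d$, and define integers $z_j,w_j$ by
$$z_j\sqrt{s}+w_j\sqrt{r}=(z_0\sqrt{s}+w_0\sqrt{r})(u+v\sqrt{rs})^j\qquad (j\geq 0).$$
They grow geometrically, are congruent to $e$ modulo $d$, and satisfy $s(z_j^2+n)=r(w_j^2+n)$.

Write $(r/s)^{k/2}=a_1/a_2\neq 1$ in lowest terms. The values of $f$ corresponding to $z_j$ and $w_j$ are then $a_1b_j$ and $a_2b_j$ for some $b_j\in \N$, and $B=\{b_j:j\geq 0\}$ satisfies $B(X)\sim \gamma\log X$ for some $\gamma>0$. Thus $S=\{a_1,a_2\}B$ is a nontrivial product set contained in $V_f$. If $t\in a_1B\cap a_2B$, then $t$, $a_2t/a_1$ and $a_1t/a_2$ all lie in $V_f$, so this intersection is finite by Corollary~\ref{cor:fixed}(2). Hence $S(X)\sim 2\gamma\log X$.

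Taking $R=S$ shows that $O(\log X)$ cannot be replaced by $o(\log X)$ in Theorem~\ref{thm:main} or in Theorem~\ref{thm:sharp}(2). Taking $R=\{a_1,a_2,a_3\}B$, with any third positive integer $a_3$, shows that the constant $\frac12$ in Theorem~\ref{thm:sharp}(3) cannot be increased.
\end{rem}

\end{document}
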